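\documentclass[twoside,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dC}{{\mathbb C}}
\newcommand{\dR}{{\mathbb R}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\conj}[1]{\overline{#1}}
\renewcommand{\Re}{\operatorname{Re}}

\title{On the duality formula for integral systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 34B20; Secondary 34B24}
\keywords{integral systems, Krein strings, dual systems,
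principal Titchmarsh-Weyl coefficient}

\begin{document}

\begin{abstract}
Derkach, Strelnikov and Winkler proved that passing from an integral system
with two measures to its dual replaces the principal Titchmarsh-Weyl
coefficient $q(\lambda)$ by $-1/(\lambda q(\lambda))$, and they found the
corresponding formulas for the Neumann $m$-functions. We give a short
elementary proof of their whole theorem, including the existence of all the
functions involved. The argument takes place at one fixed
$\lambda\in\dC\setminus[0,\infty)$ and is symmetric in the two measures. It
consists of one integration by parts, one tail estimate and the intersection
of a family of nested compact sets.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the integral system $S[R_1,R_2]$ given by
\begin{equation}\label{eq:sys}
  u_1(x)=u_1(0)+\int_0^x u_2\,dR_1,\qquad
  u_2(x)=u_2(0)-\lambda\int_0^x u_1\,dR_2,\qquad x\in[0,b).
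\end{equation}
Here $R_1$ and $R_2$ are non-decreasing and $\lambda$ is a complex parameter,
see~\cite{Ben89}. The choice $R_1(x)=x$ gives a Krein string~\cite{KacK68}.
Write
\[
  U(x,\lambda)=
  \begin{bmatrix} c_1(x,\lambda)&s_1(x,\lambda)\\
                  c_2(x,\lambda)&s_2(x,\lambda)\end{bmatrix},
  \qquad U(0,\lambda)=I,
\]
for the fundamental matrix, whose columns $c$ and $s$ solve~\eqref{eq:sys}.
The \emph{principal Titchmarsh-Weyl coefficient} is the limit
\begin{equation}\label{eq:q}
  q(\lambda)\coloneqq\lim_{x\to b}\frac{s_1(x,\lambda)}{c_1(x,\lambda)},
  \qquad \lambda\in\dC\setminus\dR_+,\quad \dR_+\coloneqq[0,\infty).
\end{equation}
The dual system arises from interchanging $R_1$ and $R_2$, after a suitable
continuation if both are bounded. The main theorem of Derkach, Strelnikov and
Winkler~\cite[Theorem~5.2]{DSW} states that its coefficient is
\begin{equation}\label{eq:main}
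  \wh q(\lambda)=-\frac1{\lambda q(\lambda)},
\end{equation}
and also relates the fundamental matrices and the Neumann $m$-functions of
the two systems. All its assertions are proved in Theorem~\ref{thm:main} below.

The algebra behind~\eqref{eq:main} is the known substitution
$(u_1,u_2)\mapsto(u_2,-\lambda u_1)$. The difficulty lies at the endpoint $b$.
If $R_1+R_2$ is unbounded, one has to show that $s_1/c_1$ and $s_2/c_2$
converge to the same number, and that this number is the Neumann
$m$-function. In~\cite{DSW} this is done separately in the limit point and in
the limit circle case, using the theory of the associated linear relations,
monotonicity for $\lambda<0$ and analytic continuation. The duality is then
derived from the strong limit point and the Evans--Everitt conditions, for
each of the three possible combinations of cases.

We use instead a norm which contains both components of a solution. It gives
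one family of nested compact sets containing both quotients $s_1/c_1$ and
$s_2/c_2$. These sets shrink to a point as soon as $c$ has infinite norm
(Proposition~\ref{prop:sing}), and this follows in a few lines from the fact
that $|c_1c_2|$ stays away from zero (Lemma~\ref{lem:tail}). No operator theory
and no analytic function theory is needed, and $\lambda$ is never varied. The
only results quoted in the proof are the unique solvability of~\eqref{eq:sys}
and the formula of integration by parts.

For strings, \eqref{eq:main} goes back to Kac and Krein~\cite{KacKr58}. For
integral systems a formula of this type appears in
Kostenko~\cite[Section~2.1]{Kost13}; the proof there consists of the
substitution, and the matching of the conditions at $b$ is not carried out.
Another route, available for strings, is to change variables to a diagonal
canonical system, see~\cite{KWW07} and \cite[Section~6]{BD}. It depends on de
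Branges' theorem that a trace normed canonical system on the half-line is in
the limit point case, which is proved by function theory or by transferring
square integrability of solutions to the spectral parameter $0$,
see~\cite{Ach}. Lemma~\ref{lem:tail} takes the place of this theorem, and
makes the passage to a canonical system unnecessary. The origins of our tools
are described in Remark~\ref{rem:credit}.

\section{Preliminaries}

\subsection{Integral systems and Neumann $m$-functions}

Let $0<b\le\infty$, and let $R_1,R_2\colon[0,b)\to\dR$ be non-decreasing and
left-continuous with $R_1(0)=R_2(0)=0$. The symbol $\int_a^x$ means
$\int_{[a,x)}$, the value $f(b)$ means $\lim_{x\uparrow b}f(x)$, and
$\cL^2(R_j)$ is the space of functions which are square integrable on $[0,b)$
with respect to $dR_j$. The system is \emph{singular} if
$R_1(b)+R_2(b)=\infty$, and \emph{regular} if this sum is finite. The
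following is assumed throughout.

\begin{assumption}\label{as}
No point is a discontinuity of both $R_1$ and $R_2$, and there is
$x_0\in(0,b)$ with $R_1(x_0)>0$ and $R_2(x_0)>0$.
\end{assumption}

For each $\lambda\in\dC$ and each initial vector $u(0)\in\dC^2$ the
system~\eqref{eq:sys} has exactly one solution, and this solution is
left-continuous and locally of bounded variation \cite[Theorem~1.1]{Ben89}.
Any two scalar functions $f,g$ with these two properties satisfy
\begin{equation}\label{eq:parts}
  f(x)g(x)-f(0)g(0)=\int_0^x f\,dg+\int_0^x g_+\,df,
  \qquad g_+(t)\coloneqq\lim_{\tau\downarrow t}g(\tau),
\end{equation}
see~\cite{Hew60}.

From now on $\lambda\in\dC\setminus\dR_+$ is fixed and is mostly dropped from
the notation. We speak of the \emph{limit circle case} if $u_1\in\cL^2(R_2)$
for all solutions $u$, and of the \emph{limit point case} otherwise.

\begin{definition}[{\cite[Definitions~3.5, 3.7, 4.5]{DSW}}]\label{def:m}
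For a singular system, the \emph{Neumann $m$-function} $m_N(\lambda)$ is the
number $\omega$ for which the solution $\psi=s-\omega c$ satisfies
\[
  \psi_1\in\cL^2(R_2)\ \text{ in the limit point case},\qquad
  \psi_2(b)=0\ \text{ in the limit circle case}.
\]
For a regular system, $m_{ND}(\lambda)$ is the number $\omega$ for which
$\psi_1(b)=0$.
\end{definition}

That these numbers exist and are unique will be proved along with the
existence of the limit~\eqref{eq:q}.

\begin{remark}
This setting contains that of~\cite{DSW}. There common discontinuities are
excluded as well, and $1$ and $R_1$ are required to be linearly independent
modulo $dR_2$-null functions on some interval $[0,b_0)$. This implies
Assumption~\ref{as}. The two cases are distinguished in~\cite{DSW} by the
dimension of the space of equivalence classes of square integrable first
components, which then equals the dimension of the corresponding space of
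solutions. Indeed, if $u_1=0$ holds $dR_2$-a.e., then $u_2$ is constant and
$u_1=u_1(0)+u_2(0)R_1$, so that $u=0$.
\end{remark}

\subsection{The energy identity}

Since $\lambda\notin\dR_+$, we can write $\lambda=-k^2$ with $\Re k>0$. For a
solution $u$ and $0\le x\le b$ put
\[
  \|u\|_x^2\coloneqq(\Re k)
  \left(\int_0^x|u_2|^2\,dR_1+|\lambda|\int_0^x|u_1|^2\,dR_2\right).
\]
This quantity is finite for $x<b$ and increases to $\|u\|_b^2\le\infty$ as
$x\to b$.

\begin{lemma}\label{lem:energy}
Every solution $u\ne0$ of~\eqref{eq:sys} satisfies $\|u\|_{x_0}>0$ and
\begin{equation}\label{eq:energy}
  \|u\|_x^2=\Re\bigl(k\,u_1(x)\conj{u_2(x)}\bigr)
           -\Re\bigl(k\,u_1(0)\conj{u_2(0)}\bigr),\qquad x\in[0,b).
\end{equation}
\end{lemma}

\begin{proof}
If $\|u\|_{x_0}=0$, then the integrals in~\eqref{eq:sys} vanish for
$x\le x_0$, so $u$ is constant on $[0,x_0]$. Hence
$|u_2(0)|^2R_1(x_0)+|\lambda||u_1(0)|^2R_2(x_0)=0$, which forces $u(0)=0$ and
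$u=0$.

The jumps of $u_2$ lie among those of $R_2$, which form a $dR_1$-null set by
Assumption~\ref{as}. Therefore~\eqref{eq:parts} gives
\[
  u_1(x)\conj{u_2(x)}-u_1(0)\conj{u_2(0)}
  =\int_0^x|u_2|^2\,dR_1-\conj\lambda\int_0^x|u_1|^2\,dR_2 .
\]
Multiply by $k$, use $-k\conj\lambda=|\lambda|\conj k$, and take real parts.
\end{proof}

Since $c_2(0)=0$, the choice $u=c$ yields
\begin{equation}\label{eq:lower}
  |c_1(x)c_2(x)|\ge\varepsilon\coloneqq|k|^{-1}\|c\|_{x_0}^2>0,
  \qquad x\in[x_0,b).
\end{equation}

\section{Integral systems in the singular case}

\subsection{The solution $c$ near the endpoint}

\begin{lemma}\label{lem:tail}
Let $\{i,j\}=\{1,2\}$ and $c_i\in\cL^2(R_j)$. Then $c_j$ and $1/c_j$ are
bounded near $b$, and $R_j(b)<\infty$. In particular, $\|c\|_b=\infty$ for
every singular system.
\end{lemma}

\begin{proof}
Let $L=\max\{1,|\lambda|\}$ and choose $a\in[x_0,b)$ with
$L\int_a^b|c_i|^2\,dR_j\le\varepsilon/3$. Fix $x\in[a,b)$ and let
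$M=\sup_{[a,x]}|c_j|<\infty$. By~\eqref{eq:sys} and~\eqref{eq:lower},
\[
  |c_j(t)-c_j(a)|\le L\int_a^t|c_i|\,dR_j
  \le\frac L\varepsilon\int_a^t|c_j|\,|c_i|^2\,dR_j\le\frac M3,
  \qquad t\in[a,x].
\]
Thus $M\le|c_j(a)|+M/3$, that is, $M\le\frac32|c_j(a)|$, and consequently
\[
  0<\tfrac12|c_j(a)|\le|c_j(x)|\le\tfrac32|c_j(a)|.
\]
Now~\eqref{eq:lower} shows that $|c_i|$ has a positive lower bound on $[a,b)$.
Since $c_i\in\cL^2(R_j)$, it follows that $R_j(b)<\infty$. If
$\|c\|_b<\infty$, this applies to both $j=1$ and $j=2$, so the system is
regular.
\end{proof}

\subsection{The principal Titchmarsh-Weyl coefficient}

\begin{proposition}\label{prop:sing}
For a singular system $q(\lambda)$ and $m_N(\lambda)$ are well defined, and
\begin{equation}\label{eq:both}
  q(\lambda)=\lim_{x\to b}\frac{s_1(x)}{c_1(x)}
  =\lim_{x\to b}\frac{s_2(x)}{c_2(x)}=m_N(\lambda)\ne0 .
\end{equation}
\end{proposition}

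\begin{proof}
\textbf{1.} \emph{The two limits.} For $x\in[x_0,b)$ consider the set
\[
  \Delta_x\coloneqq
  \bigl\{\omega\in\dC\colon\|s-\omega c\|_x^2\le\Re(k\omega)\bigr\}.
\]
It is closed and decreases as $x$ grows. It is bounded because $\|c\|_x>0$,
and it does not contain $0$ because $\|s\|_x>0$. For $\psi=s-\omega c$ we have
$\psi(0)=[-\omega\ \ 1]^T$, so~\eqref{eq:energy} reads
\[
  \|s-\omega c\|_x^2=\Re(k\omega)+\Re\bigl(k\,\psi_1(x)\conj{\psi_2(x)}\bigr).
\]
The last term vanishes for $\omega=s_1(x)/c_1(x)$ and for
$\omega=s_2(x)/c_2(x)$, where the denominators are nonzero
by~\eqref{eq:lower}. Hence both quotients belong to $\Delta_x$.

The nested nonempty compact sets $\Delta_x$ have a common point $m\ne0$, and
every common point satisfies
\begin{equation}\label{eq:finite}
  \|s-mc\|_b^2\le\Re(km)<\infty .
\end{equation}
If there were two common points, subtraction would give $\|c\|_b<\infty$,
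contrary to Lemma~\ref{lem:tail}. So $\bigcap_x\Delta_x=\{m\}$. By compactness
each neighborhood of $m$ contains $\Delta_x$ for all $x$ close to $b$, and
both quotients tend to $m$.

\textbf{2.} \emph{The Neumann $m$-function.} By~\eqref{eq:finite},
$s_1-mc_1\in\cL^2(R_2)$. In the limit point case no other number has this
property, since otherwise $c_1$ and $s_1$ would both lie in $\cL^2(R_2)$. In
the limit circle case $c_1\in\cL^2(R_2)$, so $c_2$ and $1/c_2$ are bounded
near $b$ by Lemma~\ref{lem:tail}. Hence $s_2-\omega c_2=c_2\,(s_2/c_2-\omega)$
tends to $0$ if and only if $\omega=m$. In both cases $m_N(\lambda)=m$.
\end{proof}

\begin{remark}\label{rem:credit}
The sets $\Delta_x$ are a version of Weyl's discs. Defining them through a
rotated Dirichlet integral is a device of the Weyl--Sims theory for complex
coefficients, see Brown, McCormack, Evans and Plum~\cite{BMEP}. They also
correspond to the Weyl discs of the diagonal canonical system mentioned in the
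introduction. The idea of using a lower bound for $|u_1u_2|$ to control
$du_j/u_j$ comes from the proofs of the strong limit point condition in
Everitt~\cite{Ever76} and in~\cite[Theorem~4.3]{DSW}. Here it is needed for
the single solution $c$, for which the lower bound~\eqref{eq:lower} is
automatic. The discrete counterpart of the equality of the two limits
in~\eqref{eq:both} is found in the convergence theorems of Stieltjes and
Van Vleck for continued fractions, see~\cite{Wall}.
\end{remark}

\subsection{Continuation of a regular system}\label{subsec:reg}

Let $S[R_1,R_2]$ be regular. As in~\cite{DSW} we take $b<\infty$. This is no
restriction, because an increasing homeomorphic change of the variable $x$
maps solutions to solutions and preserves limits at the endpoint. The
\emph{canonical singular continuation} \cite[Definition~4.7]{DSW} is the
system $S[\wt R_1,\wt R_2]$ on $[0,\infty)$, where $\wt R_j=R_j$ on $[0,b)$ and
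\[
  \wt R_1(x)=R_1(b),\qquad \wt R_2(x)=R_2(b)+x-b,\qquad x\ge b .
\]
It is singular and satisfies Assumption~\ref{as} with the same $x_0$. By
uniqueness its fundamental matrix extends $U$, and we denote the extension by
the same letter. As it is left-continuous at $b$, the limit $U(b)$ exists, and
$c_1(b)\ne0$ by~\eqref{eq:lower} for the continued system. Since $d\wt R_1$
vanishes on $[b,\infty)$, the functions $c_1$ and $s_1$ are constant there.
Thus Proposition~\ref{prop:sing}, applied to the continuation and its
coefficient $\wt q$, gives
\begin{equation}\label{eq:reg}
  q(\lambda)=m_{ND}(\lambda)=\frac{s_1(b)}{c_1(b)}=\wt q(\lambda)\ne0 .
\end{equation}

\section{Dual integral systems}

\begin{definition}[{\cite[Definition~5.1]{DSW}}]
The \emph{dual system} $\wh S[R_1,R_2]$ is $S[R_2,R_1]$ if $S[R_1,R_2]$ is
singular, and $S[\wt R_2,\wt R_1]$ if $S[R_1,R_2]$ is regular.
\end{definition}

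The dual system is always singular and satisfies Assumption~\ref{as}. All
objects belonging to it carry a hat.

\begin{theorem}\label{thm:main}
Let $S[R_1,R_2]$ satisfy Assumption~\ref{as} and let
$\lambda\in\dC\setminus\dR_+$; in \textup{(i)} any $\lambda\ne0$ is allowed.
Then:
\begin{enumerate}
\item[(i)] On the whole interval of the dual system,
\[
  \wh U(x,\lambda)=D(\lambda)^{-1}U(x,\lambda)D(\lambda),\qquad
  D(\lambda)=\begin{bmatrix}0&-\lambda^{-1}\\1&0\end{bmatrix},
\]
where in the regular case $U$ is extended as in Section~\ref{subsec:reg}.
\item[(ii)] For a singular system,
\[
  \wh m_N(\lambda)=-\frac1{\lambda m_N(\lambda)} .
\]
\item[(iii)] For a regular system,
\[
  \wh m_N(\lambda)=\frac{\wh s_2(b,\lambda)}{\wh c_2(b,\lambda)}
  =-\frac{c_1(b,\lambda)}{\lambda s_1(b,\lambda)}
  =-\frac1{\lambda m_{ND}(\lambda)} .
\]
\item[(iv)] For singular and regular systems alike,
\[
  \wh q(\lambda)=-\frac1{\lambda q(\lambda)} .
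\]
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{1.} If $u$ solves~\eqref{eq:sys}, then
$v=D(\lambda)^{-1}u=[u_2\ \ {-\lambda u_1}]^T$ satisfies $dv_1=v_2\,dR_2$ and
$dv_2=-\lambda v_1\,dR_1$. The same holds for the continuation of a regular
system. So the columns of $D(\lambda)^{-1}UD(\lambda)$ solve the dual system,
and this matrix equals $I$ at $x=0$. Uniqueness gives (i), that is,
\begin{equation}\label{eq:entries}
  \begin{bmatrix}\wh c_1&\wh s_1\\ \wh c_2&\wh s_2\end{bmatrix}
  =\begin{bmatrix}s_2&-\lambda^{-1}c_2\\-\lambda s_1&c_1\end{bmatrix}.
\end{equation}

\textbf{2.} Let the system be singular. By~\eqref{eq:entries} and
Proposition~\ref{prop:sing}, applied to the system and to its dual,
\[
  \wh q(\lambda)=\wh m_N(\lambda)
  =\lim_{x\to b}\frac{\wh s_2(x)}{\wh c_2(x)}
  =-\lim_{x\to b}\frac{c_1(x)}{\lambda s_1(x)}
  =-\frac1{\lambda q(\lambda)}=-\frac1{\lambda m_N(\lambda)} .
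\]
This proves (ii) and the singular case of (iv).

\textbf{3.} Let the system be regular. Step~\textbf{2} for its continuation
gives $\wh q(\lambda)=\wh m_N(\lambda)=-1/(\lambda\wt q(\lambda))$. Together
with~\eqref{eq:reg}, and with~\eqref{eq:entries} at $x=b$, this proves (iii)
and the regular case of (iv).
\end{proof}

\begin{remark}
The paper~\cite{DSW} also constructs boundary triples and establishes the
strong limit point condition on the whole maximal relation. These results are
of independent interest. They are not part of the duality theorem, and they
are neither used nor reproved here.
\end{remark}

\end{document}
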